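# Optimally accurate tests for relevant hypotheses in functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how closely a test for dependent data can keep its nominal level. The hypotheses concern a smooth function of the means of one or two Hilbert space valued time series. The main example is a relevant difference between the eigenfunctions of two covariance operators. Suppose that the observations have $p$ moments, that their $L^p$-$m$-approximation errors decay like $m^{-a}$, and that the function has smoothness $s$. Up to logarithmic factors, the smallest possible error in rejection probability is then $n^{-\rho}$, where
$$\rho=\min\{a-1/2,\ p/2-1,\ (s-1)/2\}.$$
The lower bound applies to every test whose local power has positive slope. The rate is attained by a single non-randomized test, which does not use $a$, $p$ or $s$ and needs no Cramér condition. Its limiting power equals that of the oracle test with known long-run variance. For eigenfunctions of series with all moments and geometrically decaying dependence, its level error is smaller than every power of the sample size.

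## 1 Introduction

This paper asks how accurate the level of a test for serially dependent data can be, and what this accuracy costs in power. The question arises in comparing two functional time series through the eigenfunctions $v_j^X$ and $v_j^Y$ of their covariance operators. Aue, Dette and Rice (2019) tested the relevant hypothesis $\|v_j^X-v_j^Y\|^2\le\Delta_j$ with a self-normalized statistic, building on Shao (2010) and Dette, Kokot and Volgushev (2020). Self-normalization avoids estimating a long-run variance, which is a main source of size distortion in time series. In return it gives up some power, even in the limit. The level of the eigenfunction test was shown to converge, but no rate was given.

Accuracy is usually measured by the error in rejection probability (ERP). This is the absolute difference between the actual and the nominal rejection probability on the boundary of the null hypothesis. For the mean of a Gaussian series, tests of the type of Kiefer, Vogelsang and Bunzel (2000) have an ERP of order $1/n$; see Jansson (2004) and Sun, Phillips and Jin (2008). Zhang and Shao (2013) identified the coefficient of $1/n$, which in general does not vanish however fast the correlations decay. Without Gaussianity, Gonçalves and Vogelsang (2011) obtained a bound slower than $n^{-1/2}$. Berry–Esseen bounds of order $n^{-1/2}$ for studentized sums under polynomial dependence are due to Jirak (2025) and Cai, Lu and Zhang (2026).

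The block bootstrap reaches about $n^{-3/4}$ for one-sided tests under geometric mixing and a Cramér-type condition (Götze and Künsch, 1996). Better fixed powers of $n$ are available for linear or Markov processes (Choi and Hall, 2000; Horowitz, 2003). Corrections of arbitrary order are classical for independent data under Cramér's condition (Hall, 1983; Hall and Martin, 1988). Lazarus, Lewis and Stock (2021) describe the trade-off between size and power within the class of kernel and series tests. These results concern particular procedures, and they leave open what the best possible test can achieve under dependence.

The answer given here has two parts. First, we construct a test whose ERP is $n^{-\rho}$ up to logarithms, with $\rho$ as in the abstract. The exponent has no upper limit, and the test adapts to it. The data may be non-Gaussian, discrete and infinite-dimensional, and the parameter may be nonlinear. The test also has full limiting power, so no asymptotic loss of power is needed to obtain an accurate level.

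Second, each of the three terms in $\rho$ is shown to be unavoidable, even for tests that sacrifice most of their power. For eigenfunctions of curves with $p$ moments, the optimal exponent is $\min\{a-1/2,\ p/4-1\}$.

The construction uses no Edgeworth expansion. The test function is built as an approximate martingale that starts at $\alpha$ and stays in $[0,1]$, so its expectation is nearly $\alpha$ whatever the higher cumulants are. Several ingredients have predecessors. Testing with martingales is the subject of Shafer (2021) and Waudby-Smith and Ramdas (2024). Martingales aimed at a fixed-sample decision appear in Koning and van Meer (2025) and Voráček and Orabona (2025). The pathwise replication in Proposition 2.2 follows Föllmer (1981) and Bick and Willinger (1994). Bias is removed by a generalized jackknife (Schucany, Gray and Owen, 1971); see Koltchinskii (2022) and Chang and Kuchibhotla (2026) for related methods in infinite dimensions. The lower bound in terms of moments is a quantitative form of the argument of Bahadur and Savage (1956). The lower bound in terms of dependence uses a different device, a weak nonlinear feedback from the past.

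Section 2 presents the test, its properties and the lower bounds. Section 3 treats eigenfunctions, and Section 4 concludes. The remaining proofs are in Section 5.

## 2 Testing relevant hypotheses with optimal accuracy

Let $\mathcal H_1,\mathcal H_2$ be separable real Hilbert spaces and $\mathcal H=\mathcal H_1\oplus\mathcal H_2$. For $r=1,2$ we observe $Z_{r,1},\dots,Z_{r,n_r}$ from a series
$$Z_{r,i}=g_r(\epsilon_{r,i},\epsilon_{r,i-1},\dots)\in\mathcal H_r .$$
The innovations are all independent, and identically distributed within each series. Put $n=n_1+n_2$, $\mu_r=\mathbb EZ_{r,0}$ and $\mu=(\mu_1,\mu_2)$. The one-sample problem is obtained by omitting the second series.

For a known measurable function $\phi:\mathcal H\to\mathbb R$, a threshold $\Delta$ and $\theta=\phi(\mu)$, the hypotheses are
$$H_0:\theta\le\Delta\qquad\text{versus}\qquad H_1:\theta>\Delta. \tag{2.1}$$

Let $Z_{r,0}^{[m]}$ be obtained from $Z_{r,0}$ by replacing $\epsilon_{r,-m},\epsilon_{r,-m-1},\dots$ with independent copies, as in Hörmann and Kokoszka (2010). Write $\|\xi\|_p=(\mathbb E\|\xi\|^p)^{1/p}$. Fix $a>1/2$, $p>2$, $s>1$ and $K\ge1$.

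**Assumption 2.1.** For each $r$ and all $m\ge1$,
$$n_r\ge n/K,\qquad \|Z_{r,0}-\mu_r\|_p\le K,\qquad \|Z_{r,0}-Z_{r,0}^{[m]}\|_p\le Km^{-a}.$$

**Assumption 2.2.** There is a polynomial $P(y)=\theta+\sum_{1\le j<s}P_j[y,\dots,y]$, where $P_j$ is a symmetric $j$-linear form of norm at most $K$, such that
$$|\phi(\mu+y)-P(y)|\le K\|y\|^s\qquad\text{for }\|y\|\le1/K.$$

With $G=P_1$, the long-run variance is
$$\sigma^2=\sum_r\frac n{n_r}\lim_{N\to\infty}\frac1N\operatorname{Var}\Big(G\sum_{i=1}^NZ_{r,i}\Big).$$
The limits exist by Lemma 5.1.

**Assumption 2.3.** $\sigma\ge1/K$.

Fix $\alpha\in(0,1)$. Let $\Phi$ be the standard normal distribution function, $z=\Phi^{-1}(1-\alpha)$, and
$$\rho=\min\{a-1/2,\ p/2-1,\ (s-1)/2\}.$$
In the upper bounds, constants $c,C>0$, all $o(1)$ terms and the meaning of "large $n$" depend only on $(a,p,s,K,\alpha)$. We write $x_n\lessapprox y_n$ if $x_n\le C(\log n)^Cy_n$ for large $n$.

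### 2.1 The test and its properties

Set
$$\ell=\lceil\log n\rceil,\quad k=\lceil\log\ell\rceil,\quad T=\ell^4,\quad q=\ell^{18},\quad Q=\ell^9+q+\ell^{12},\quad L=\frac n{kQ},$$
and let $[x]_T=\max\{-T,\min(x,T)\}$.

Cut sample $r$ into $kQ$ consecutive *cells* of length $N_r=\lfloor n_r/(kQ)\rfloor$, ignoring any remainder. Discard the first $m_r=\lceil N_r/\ell\rceil$ observations of each cell. Group the cells into $Q$ consecutive *batches* of $k$ cells, numbered $b=1-\ell^9,\dots,q+\ell^{12}$. Let $\bar Z_{b,i}\in\mathcal H$ be the pair of averages of the retained observations in cell $i$ of batch $b$. If $n$ is too small for this construction, the test accepts.

*Step 1: nearly unbiased increments.* For $y_1,\dots,y_k\in\mathcal H$ define
$$J(\phi;y_1,\dots,y_k)=\frac1{k!}\sum_{\emptyset\ne S\subset\{1,\dots,k\}}(-1)^{k-|S|}\,|S|^k\,\phi\Big(\frac1{|S|}\sum_{i\in S}y_i\Big), \tag{2.2}$$
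and put
$$W_b=\big[\sqrt{kL}\,\{J(\phi;\bar Z_{b,1},\dots,\bar Z_{b,k})-\Delta\}\big]_T .$$
The batches $b\le0$ provide the scale estimate
$$\hat\sigma=\max\Big\{\ell^{-1},\ \Big(\ell^{-9}\sum_{b\le0}W_b^2\Big)^{1/2}\Big\}.$$

*Step 2: the test function.* Let $x_0=t_0=0$ and, for $1\le b\le q$,
$$\eta_b=\frac{W_b}{\hat\sigma\sqrt q},\qquad x_b=\sum_{i=1}^b\eta_i,\qquad t_b=\sum_{i=1}^b\eta_i^2 .$$
Let $b^*$ be the first $b$ with $t_b\ge1$, and let $b^*=q$ if there is none. The function
$$u(t,x)=\frac\alpha\ell+\Big(1-\frac1\ell\Big)\Phi\Big(\frac{x-z\sqrt{1+1/\ell}}{\sqrt{1+1/\ell-t}}\Big)$$
satisfies $u(0,0)=\alpha$, $u_x\ge0$ and $u_t+\frac12u_{xx}=0$. At $t=1$ it is close to the indicator of $\{x>z\}$. Define
$$M=\alpha+\sum_{b=1}^{b^*}u_x(t_{b-1},x_{b-1})\,\eta_b . \tag{2.3}$$
It will be shown that $0<M<1$ for large $n$. Thus $M$ could serve as a randomized test.

*Step 3: removing the randomization.* Split the batches $b>q$ into consecutive groups $I_1,\dots,I_{\ell^2}$ of $\ell^{10}$ batches each. Put
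$$V_b=\big[\sqrt L\,\{\phi(\bar Z_{b,1})-\phi(\bar Z_{b,2})\}\big]_T,\qquad U=\text{fractional part of }\ \frac1{2\pi T}\sum_{j=1}^{\ell^2}2^{-j}\sum_{b\in I_j}V_b .$$
The test rejects $H_0$ if
$$U<M. \tag{2.4}$$

**Theorem 2.1.** *Let Assumptions 2.1–2.3 hold, and let $\pi_n$ be the rejection probability of the test (2.4).*

(a) *With $E_n=C(\log n)^Cn^{-\rho}$,*
$$\pi_n\le\alpha+E_n\ \text{ if }\theta\le\Delta,\qquad \pi_n\ge\alpha-E_n\ \text{ if }\theta\ge\Delta .$$
*In particular, $|\pi_n-\alpha|\le E_n$ if $\theta=\Delta$.*

(b) *Uniformly over all thresholds, laws and functions satisfying the assumptions,*
$$\pi_n-\Phi\big(\sqrt n(\theta-\Delta)/\sigma-z\big)\longrightarrow0 .$$

The function in (b) is the limiting power of the plug-in test with known $\sigma$. In the Gaussian location model it is the Neyman–Pearson envelope.

**Remark 2.1.** (1) The proof shows that $\mathbb E\min(M,1-M)\to0$. Hence the test agrees with $1\{M>1/2\}$ with probability tending to one. If $U$ is replaced by an independent uniform variable, part (a) holds without Assumption 2.3.

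(2) For a two-sided test, construct $M$ at level $\alpha/2$, and construct $M^-$ in the same way from the variables $-W_b$. Proposition 2.2 gives $M+M^-<1$ for large $n$. The proof of (a) then shows that the rule $U<M+M^-$ has ERP $\lessapprox n^{-\rho}$. The thresholds it accepts form a confidence set with the same coverage error.

### 2.2 Justification of level and power

Let $\mathcal F_b$ be generated by the innovations of both series up to the end of batch $b$. The first proposition reduces the problem to independent variables. It is proved in Section 5.1.

**Proposition 2.1.** *Under Assumptions 2.1 and 2.2 there are independent, identically distributed pairs $(A_b,B_b)$, each a function of the innovations within batch $b$, with the following properties for large $n$.*

(i) *$|A_b|\le T/2$, $|B_b|\le T$, and $B_b$ is symmetric.*

(ii) *$|\mathbb EA_b|\lessapprox n^{-\rho}$, $\mathbb EA_b^2=\sigma^2+o(1)$ and $\mathbb EB_b^2=2\sigma^2+o(1)$.*

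(iii) *With $\delta=\sqrt{kL}\,(\theta-\Delta)$,*
$$\mathbb E\big|W_b-[A_b+\delta]_T\big|+\mathbb E|V_b-B_b|\lessapprox n^{-\rho}.$$

The second proposition is deterministic.

**Proposition 2.2.** *For large $n$ and all data, $|M-u(t_{b^*},x_{b^*})|\le C\ell^{-2}$ and $0<M<1$.*

*Proof.* We have $|\eta_b|\le T\ell/\sqrt q=\ell^{-4}$, so $t_{b^*}\le1+\ell^{-8}$. For $t\le1+1/(2\ell)$, the derivatives $u_{xxx}$, $u_{tx}$ and $u_{tt}$ are bounded by $C\ell^2$. Taylor's formula and the heat equation give, for $b\le b^*$,
$$\big|u(t_b,x_b)-u(t_{b-1},x_{b-1})-u_x(t_{b-1},x_{b-1})\eta_b\big|\le C\ell^2|\eta_b|^3 .$$
Summing, and using $\sum_{b\le b^*}|\eta_b|^3\le2\ell^{-4}$, proves the first claim. The second follows because $\alpha/\ell\le u\le1-(1-\alpha)/\ell$. ∎

The third proposition shows that $U$ acts as an independent uniform variable. It is proved in Section 5.2.

**Proposition 2.3.** *Under Assumptions 2.1–2.3,*
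$$\mathbb E\sup_{0\le x\le1}\big|\mathbb P(U<x\mid\mathcal F_q)-x\big|\lessapprox n^{-\rho}.$$

*Proof of Theorem 2.1.* Since $M$ is $\mathcal F_q$-measurable, Propositions 2.2 and 2.3 give $|\pi_n-\mathbb EM|\lessapprox n^{-\rho}$. It remains to study $\mathbb EM$. Put $W_b^*=[A_b+\delta]_T$.

(a) By (2.3), $M-\alpha=\sum_{b=1}^qH_bW_b$, where
$$H_b=1\{t_{b-1}<1\}\,\frac{u_x(t_{b-1},x_{b-1})}{\hat\sigma\sqrt q}.$$
This variable is $\mathcal F_{b-1}$-measurable, and $0\le H_b\le1$ for large $n$. If $\theta\le\Delta$, then $W_b^*\le A_b$, and $A_b$ is independent of $H_b$. Therefore
$$\mathbb EM-\alpha\le\sum_{b=1}^q\big(|\mathbb EA_b|+\mathbb E|W_b-W_b^*|\big)\lessapprox n^{-\rho}.$$
If $\theta\ge\Delta$, then $W_b^*\ge A_b$, and the same argument bounds $\alpha-\mathbb EM$. Small $n$ are covered by enlarging $C$.

(b) It suffices to consider a sequence of models along which $\sqrt n(\theta-\Delta)/\sigma\to h\in[-\infty,\infty]$. Write $\bar w=\mathbb EW_b^*$ and $v^2=\mathbb E(W_b^*)^2$. If $|\delta|\le T/2$, there is no clipping and $v^2\ge\sigma^2+o(1)$. Otherwise $|\bar w|\ge T/2-o(1)$. In both cases $v\ge c$.

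By Proposition 2.1(iii), $\max_b|W_b-W_b^*|=O_{\mathbb P}(n^{-\rho/2})$. Also $\mathbb E(W_b^*)^4\le T^2v^2$ and $T^2/\ell^9\to0$. The inequalities of Chebyshev and Kolmogorov therefore give
$$\hat\sigma/v\to1,\qquad\max_{b\le q}|t_b-b/q|\to0$$
in probability. Hence $b^*/q\to1$ and $t_{b^*}\to1$ in probability. With $h_n=\sqrt q\,\bar w/v$,
$$x_{b^*}=\frac v{\hat\sigma}\Big\{\frac{b^*}q\,h_n+\frac1{v\sqrt q}\sum_{b=1}^{b^*}(W_b^*-\bar w)\Big\}+o_{\mathbb P}(1). \tag{2.5}$$

If $h$ is finite, then $\delta\to0$, $v/\sigma\to1$ and $h_n\to h$, because $q/Q\to1$. The normalized sum in (2.5) has summands bounded by $CT/\sqrt q\to0$. It converges to $N(0,1)$ by Lindeberg's theorem and Kolmogorov's inequality.

If $h=\infty$, the normalized sum is $O_{\mathbb P}(1)$. Moreover,
$$\bar w\ge\min(\delta,T/2)-|\mathbb EA_b|,\qquad v^2\le\bar w^2+\mathbb EA_b^2,$$
so $h_n\to\infty$. The case $h=-\infty$ is symmetric.

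Thus $x_{b^*}$ converges to $N(h,1)$, or diverges to $\pm\infty$. Proposition 2.2 and $t_{b^*}\to1$ give $M-1\{x_{b^*}>z\}\to0$ in probability. Hence $\mathbb EM\to\Phi(h-z)$. ∎

### 2.3 Lower bounds

A test that ignores the data has ERP zero, so a lower bound must require some power. We require only that the local power in a Gaussian shift model has positive slope.

Consider one sample of size $n$ and $\Delta=0$. For a possibly randomized test $\psi_n$, let $\operatorname{ERP}(\psi_n)$ be the supremum of $|\mathbb E\psi_n-\alpha|$ over all laws that satisfy Assumptions 2.1–2.3 and have $\theta=0$. The test may depend on $\phi$, $a$, $p$, $s$ and $K$. Let $\gamma$ be the standard normal density.

**Theorem 2.2.** *Let $K$ be large enough, depending only on $p$ and $s$.*

(a) *Let $\mathcal H=\mathbb R$ and $\phi(y)=y$. Let $\beta_n(h)$ be the power of $\psi_n$ for independent $N(h/\sqrt n,1)$ observations. If $\liminf\beta_n'(0)>0$, then*
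$$\liminf_{n\to\infty}\ n^{\min\{a-1/2,\ p/2-1\}}\operatorname{ERP}(\psi_n)>0 .$$

(b) *Let $\mathcal H=\mathbb R^2$ and*
$$\phi(y_1,y_2)=y_1-(\sqrt n\log n)^{-s}\cos(y_2\sqrt n\log n).$$
*This function satisfies Assumption 2.2 at every point, uniformly in $n$. Let $\beta_n(h_1,h_2)$ be the power of $\psi_n$ for independent $N((h_1,h_2)/\sqrt n,I_2)$ observations. If $\liminf\int\partial_1\beta_n(0,h)\gamma(h)\,dh>0$, then*
$$\liminf_{n\to\infty}\ (\log n)^s\,n^{(s-1)/2}\operatorname{ERP}(\psi_n)>0 .$$

The proof is in Section 5.3. Power functions in a Gaussian shift model have uniformly bounded derivatives of each order, so their pointwise convergence implies convergence of the slopes. By Theorem 2.1(b), the test (2.4) therefore satisfies both slope conditions. The condition in (a) also holds for the usual one-sided studentized and self-normalized tests. Together, Theorems 2.1 and 2.2 show that the minimax ERP is $n^{-\rho}$ up to logarithmic factors.

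## 3 Application to eigenfunctions of covariance operators

Let $(X_i)$ and $(Y_i)$ be independent centered Bernoulli shifts in $L^2([0,1])$, observed with sample sizes $n_1,n_2\ge n/K$. Denote their covariance operators by $C^X,C^Y$, the ordered eigenvalues by $\tau_j^X,\tau_j^Y$, and the eigenfunctions by $v_j^X,v_j^Y$. With the signs aligned,
$$D^{(j)}=\|v_j^X-v_j^Y\|^2=2-2|\langle v_j^X,v_j^Y\rangle| .$$
The hypotheses of Aue, Dette and Rice (2019) are
$$H_0^{(j)}:D^{(j)}\le\Delta_j\qquad\text{versus}\qquad H_1^{(j)}:D^{(j)}>\Delta_j . \tag{3.1}$$

They have the form (2.1). Take $Z_{1,i}=X_i\otimes X_i$ and $Z_{2,i}=Y_i\otimes Y_i$ in the space of self-adjoint Hilbert–Schmidt operators, and
$$\phi(C,C')=2-2\big\{\operatorname{tr}\big(\Pi_j(C)\Pi_j(C')\big)\big\}^{1/2}.$$
Here $\Pi_j$ is the $j$th eigenprojection, and $\phi$ is set to zero where a $j$th eigenvalue is not simple and positive. The parameter $\sigma$ is the constant $\zeta_j$ of that paper, evaluated at the actual ratio of sample sizes.

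**Assumption 3.1.** For some $p>4$ and $a>1/2$, and all $m\ge1$,
$$\|X_0\|_p\le K,\qquad\|X_0-X_0^{[m]}\|_p\le Km^{-a}.$$
The eigenvalue $\tau_j^X$ is at distance at least $1/K$ from zero and from the other eigenvalues of $C^X$. The same conditions hold for $Y$. Finally, $D^{(j)}\le2-1/K$ and $\sigma\ge1/K$.

The lower bound uses the following submodel. Let $f_1,f_2,\dots$ be orthonormal functions, $\varsigma_{i,l}$ independent random signs, and $(Z_i)$ a real series independent of the signs. Put
$$X_i=\sum_{l<j}(j-l+2)\,\varsigma_{i,l}f_l+\varsigma_{i,j}(2f_j+Z_if_{j+1}). \tag{3.2}$$
Define $Y_i$ independently in the same way, with random signs in place of $Z_i$ and with $(f_j,f_{j+1})$ rotated so that
$$v_j^Y=f_j\cos\vartheta-f_{j+1}\sin\vartheta,\qquad 2-2\cos\vartheta=\Delta_j,\qquad 0<\vartheta<\pi/2 .$$
Let $\beta_n(h)$ be the power of a test when the $Z_i$ are independent $N(h/\sqrt{n_1},1)$. The value $h=0$ lies on the boundary of $H_0^{(j)}$, and $D^{(j)}$ increases to first order in $h/\sqrt{n_1}$.

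**Theorem 3.1.** *Put $\rho^*=\min\{a-1/2,\ p/4-1\}$.*

(a) *Under Assumption 3.1, the test (2.4) for the hypotheses (3.1) satisfies both conclusions of Theorem 2.1 with $\rho^*$ in place of $\rho$.*

(b) *Let $0<\Delta_j<2$, and let $K$ be large enough, depending on $p$, $j$ and $\Delta_j$. Take any sequence of tests with $\liminf\beta_n'(0)>0$. There is $c>0$ such that, for large $n$, its maximal ERP over the laws satisfying Assumption 3.1 with $D^{(j)}=\Delta_j$ is at least $cn^{-\rho^*}$.*

The proof is in Section 5.4. The test does not depend on $a$ or $p$. Suppose that Assumption 3.1 holds for all $a$ and $p$, with $K$ depending on them. Then, on the boundary,
$$\pi_n=\alpha+O(n^{-A})\qquad\text{for every }A>0 .$$
This covers, for example, causal functional ARMA processes with Gaussian or bounded innovations, provided the conditions on the eigenvalues, $D^{(j)}$ and $\sigma$ hold.

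Unknown means are handled by taking $Z_{1,i}=(X_i\otimes X_i,X_i)$, likewise for $Y$, and composing $\phi$ with the polynomial map $(C,f)\mapsto C-f\otimes f$. Theorem 2.1 also applies to differences of simple eigenvalues and to sums of several $D^{(j)}$.

## 4 Conclusions

The accuracy of a one-sided test for weakly dependent data is limited by three things: the decay of the dependence, the number of moments and the smoothness of the parameter. Each contributes one term to the optimal exponent. Skewness, discreteness, infinite dimension and the unknown long-run variance contribute none. One test attains the optimal exponent in every class and loses no power in the limit.

These results are asymptotic. The powers of $\log n$ in Section 2.1 were chosen to keep the proofs short and are far too large for practical sample sizes, and no numerical study is included. The exact logarithmic factors remain open. So do the optimal rate for two-sided tests and the speed at which an optimally accurate test can approach the power envelope.

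## 5 Technical details

Two published inequalities for independent centered Hilbert space valued variables $\chi_g$ are used. The Marcinkiewicz–Zygmund inequality states that, for $p\ge2$,
$$\Big\|\sum\chi_g\Big\|_p\le C_p\Big(\sum\|\chi_g\|_p^2\Big)^{1/2}.$$
Bernstein's inequality (Pinelis, 1994) states that, if $\|\chi_g\|\le B$ and $\sum\mathbb E\|\chi_g\|^2\le V$, then
$$\mathbb P\Big(\Big\|\sum\chi_g\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2V+2Bx/3}\Big).$$

### 5.1 Proof of Proposition 2.1

For one of the two series, write
$$\xi_i=Z_{r,i}-\mu_r,\qquad\xi_i^{(m)}=\mathbb E[\xi_i\mid\epsilon_{r,i},\dots,\epsilon_{r,i-m+1}].$$
Let $S_N$ and $S_N^{(m)}$ be the corresponding sums over $1\le i\le N$. Jensen's inequality gives $\|\xi_i-\xi_i^{(m)}\|_p\le Km^{-a}$. The next lemma uses a dyadic decomposition of the kind found in Liu, Xiao and Wu (2013).

**Lemma 5.1.** *For all $m,N\ge1$,*
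$$\|S_N-S_N^{(m)}\|_p\le C\sqrt N\,m^{1/2-a},\qquad\|S_N^{(m)}\|_p\le C\sqrt N . \tag{5.1}$$
*The sequence $N^{-1}\operatorname{Var}(GS_N)$ converges, uniformly over the class. For $m\le N\le n$ and large $n$,*
$$\mathbb E\big(N^{-1/2}\|S_N^{(m)}\|-\ell^3\big)_+\le C\ell\,\big(N^{1-p/2}+N^{p(1/2-a)}+e^{-c\ell^2}\big). \tag{5.2}$$

*Proof.* Suppose that $D_i$ is centered, depends only on the $m'$ latest innovations, and has $\|D_i\|_p\le d$. Sum the $D_i$ over consecutive groups of length $m'$. The odd-numbered group sums are independent, and so are the even-numbered ones. Hence
$$\Big\|\sum_{i=1}^ND_i\Big\|_p\le C\sqrt{Nm'}\,d . \tag{5.3}$$
For $m'>N$ this is just the triangle inequality.

Apply (5.3) to $\xi_i^{(2^jm)}-\xi_i^{(2^{j-1}m)}$ and sum over $j\ge1$. This proves the first bound in (5.1). The second follows from the first and from (5.3) for $\xi_i^{(1)}$.

By (5.1), $N^{-1/2}\|GS_N\|_2$ is within $Cm^{1/2-a}$ of $N^{-1/2}\|GS_N^{(m)}\|_2$. The square of the latter is within $Cm^2/N$ of its limit. This proves the uniform convergence.

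For (5.2), write $\xi_i^{(m)}=\sum_{j=0}^{\lceil\log_2m\rceil}D_{j,i}$, where
$$D_{0,i}=\xi_i^{(1)},\qquad D_{j,i}=\xi_i^{(\min(2^j,m))}-\xi_i^{(2^{j-1})}.$$
Then $\|D_{j,i}\|_p\le C2^{-ja}$. Group level $j$ as above, with $m'=2^j\le2N$. This writes $S_N^{(m)}$ as a total of at most $4\ell$ sums of independent centered variables $\chi_g$. A sum at level $j$ has at most $3N2^{-j}$ terms, each with $\|\chi_g\|_p\le C2^{j(1-a)}$. Therefore
$$\sum\mathbb E\|\chi_g\|^2\le CN,\qquad N^{-p/2}\sum\mathbb E\|\chi_g\|^p\le C\big(N^{1-p/2}+N^{p(1/2-a)}\big).$$

Let $\chi_g'$ be the centered version of $\chi_g1\{\|\chi_g\|\le\sqrt N\}$. Then
$$N^{-1/2}\,\mathbb E\Big\|\sum(\chi_g-\chi_g')\Big\|\le2N^{-p/2}\sum\mathbb E\|\chi_g\|^p .$$
Bernstein's inequality gives $\mathbb P(\|\sum\chi_g'\|\ge x\sqrt N)\le2e^{-cx}$ for $x\ge1$. Assigning the threshold $\ell^2/4$ to each of the sums proves (5.2). ∎

*Approximation of the cells.* Put $y_{b,i}=\sqrt L(\bar Z_{b,i}-\mu)$. Define $y_{b,i}^*$ in the same way, with each retained $\xi$ in sample $r$ replaced by $\xi^{(m_r)}$. The first $m_r$ observations of the cell were discarded, so $y_{b,i}^*$ depends only on the innovations within its cell. The $y_{b,i}^*$ are thus independent, identically distributed and centered.

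The number of retained observations per cell is $(1+o(1))Ln_r/n$, and $m_r\ge n/\ell^C$. By Lemma 5.1,
$$\|y_{b,i}-y_{b,i}^*\|_2\lessapprox n^{-\rho},\qquad\|y_{b,i}^*\|_p\le C,\qquad\operatorname{Var}(Gy_{b,i})=\sigma^2+o(1).$$
Moreover, $\mathbb E(\|y_{b,i}^*\|-R/2)_+\lessapprox n^{-\rho}$ for $R=C\ell^3$ with $C$ large enough.

Set $\tilde y_{b,i}=y_{b,i}^*1\{\|y_{b,i}^*\|\le R\}$. Since $x\le2(x-R/2)$ for $x>R$,
$$\mathbb E\|y_{b,i}-\tilde y_{b,i}\|\lessapprox n^{-\rho},\qquad\|\mathbb E\tilde y_{b,i}\|\lessapprox n^{-\rho}. \tag{5.4}$$
The $L^p$ bound gives $\|y_{b,i}^*-\tilde y_{b,i}\|_2\to0$, so $\operatorname{Var}(G\tilde y_{b,i})=\sigma^2+o(1)$.

*The jackknife.* For a symmetric $j$-linear form $P_j$ with $0\le j\le k$,
$$|S|^k\,P_j\Big[\frac1{|S|}\sum_{i\in S}y_i,\dots,\frac1{|S|}\sum_{i\in S}y_i\Big]=\sum_{i_1,\dots,i_k\in S}P_j[y_{i_1},\dots,y_{i_j}].$$
The alternating sum over $S$ in (2.2) retains only the tuples that cover $\{1,\dots,k\}$, namely the permutations. For large $n$ we have $k\ge s$, and hence
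$$J(P;y_1,\dots,y_k)=\theta+\sum_{1\le j<s}\binom kj^{-1}\sum_{i_1<\dots<i_j}P_j[y_{i_1},\dots,y_{i_j}]. \tag{5.5}$$
The absolute values of the coefficients in (2.2) sum to at most $2^kk^k/k!\le(2e)^k\lessapprox1$.

*The approximating variables.* Define
$$A_b=\sqrt{kL}\,\big\{J(P;\tilde y_{b,1}/\sqrt L,\dots,\tilde y_{b,k}/\sqrt L)-\theta\big\},$$
$$B_b=\sqrt L\,\big\{P(\tilde y_{b,1}/\sqrt L)-P(\tilde y_{b,2}/\sqrt L)\big\}.$$
By (5.5), they differ from $k^{-1/2}\sum_iG\tilde y_{b,i}$ and $G(\tilde y_{b,1}-\tilde y_{b,2})$, respectively, by at most a deterministic amount $\lessapprox n^{-1/2}$. Since $\sqrt kR=o(T)$, this gives (i) and the statements on second moments in (ii). By (5.5) and independence,
$$\mathbb EA_b=\sqrt{kL}\,\big\{P(\mathbb E\tilde y_{b,1}/\sqrt L)-\theta\big\}.$$
Now (5.4) completes the proof of (ii).

For (iii), let $\Omega_b$ be the event that $\|y_{b,i}\|\le2R$ for all $i\le k$. By (5.4) and Markov's inequality, $\mathbb P(\Omega_b^c)\lessapprox n^{-\rho}$. On $\Omega_b$, every average at which $\phi$ is evaluated lies within $2R/\sqrt L$ of $\mu$. Assumption 2.2 and (5.5) give, on this event,
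$$\big|\sqrt{kL}\,\{J(\phi;\bar Z_{b,1},\dots,\bar Z_{b,k})-\theta\}-A_b\big|\lessapprox n^{(1-s)/2}+\sum_{i=1}^k\|y_{b,i}-\tilde y_{b,i}\| .$$
The same bound holds for $|\sqrt L\{\phi(\bar Z_{b,1})-\phi(\bar Z_{b,2})\}-B_b|$. The map $[\cdot]_T$ is 1-Lipschitz and bounded by $T$. Taking expectations and using (5.4) proves (iii). ∎

### 5.2 Proof of Proposition 2.3

The Erdős–Turán inequality (Niederreiter and Philipp, 1973) states that, for a probability measure $\lambda$ on $[0,1)$ and any integer $\nu_0\ge1$,
$$\sup_x|\lambda([0,x))-x|\le C\Big(\frac1{\nu_0}+\sum_{\nu=1}^{\nu_0}\frac1\nu\Big|\int e^{2\pi\mathrm i\nu x}\lambda(dx)\Big|\Big).$$
We apply it to the conditional law of $U$ given $\mathcal F_q$, with $\nu_0=2^{\ell^2-1}$. Since $\sum_{\nu\le\nu_0}1/\nu\le\ell^2$, it suffices to show that
$$\mathbb E\big|\mathbb E[e^{2\pi\mathrm i\nu U}\mid\mathcal F_q]\big|\lessapprox n^{-\rho}\qquad\text{uniformly in }1\le\nu\le\nu_0 . \tag{5.6}$$

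Choose $j_0\le\ell^2$ with $\nu2^{-j_0}\in[1/2,1)$. In
$$e^{2\pi\mathrm i\nu U}=\exp\Big(\frac{\mathrm i}T\sum_j\nu2^{-j}\sum_{b\in I_j}V_b\Big),$$
replace $V_b$ by $B_b$ in all groups with $j\ge j_0$. The coefficients $\nu2^{-j}$ of these terms are at most one. By Proposition 2.1(iii), the replacement costs $\lessapprox n^{-\rho}$ in $L^1$.

Now condition on all innovations preceding group $I_{j_0}$. The terms with $j<j_0$ are then fixed, and the $B_b$ are independent of the conditioning. The resulting conditional expectation is therefore bounded in modulus by
$$\big|\mathbb E\exp(\mathrm i\nu2^{-j_0}B_b/T)\big|^{\ell^{10}}.$$
The variable $B_b$ is symmetric, $|B_b|\le T$, and $\mathbb EB_b^2\ge K^{-2}$ for large $n$. Since $0<\cos x\le1-x^2/3$ for $|x|\le1$, the last display is at most
$$\big(1-(12K^2T^2)^{-1}\big)^{\ell^{10}}\le\exp\big(-\ell^2/(12K^2)\big).$$
This is smaller than every power of $n$. Conditioning further on $\mathcal F_q$ proves (5.6). ∎

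### 5.3 Proof of Theorem 2.2

Let $(e_i)$ be independent standard normal variables, and regard $\psi_n$ as a function with values in $[0,1]$. For part (a) we construct two centered series whose rejection probabilities differ from $\beta_n(0)$ by the required amounts. The Gaussian white noise itself belongs to the class, so $\operatorname{ERP}(\psi_n)$ is at least half of each difference.

*Dependence.* Put $s_i=n^{-1/2}(e_1+\dots+e_i)$. Then
$$\beta_n(h)=\mathbb E\big[\psi_n(e_1,\dots,e_n)\,e^{hs_n-h^2/2}\big]$$
is entire, with $|\beta_n(h)|\le\exp\{(\operatorname{Im}h)^2/2\}$. Suppose that $n^{a-1/2}\operatorname{ERP}(\psi_n)\to0$ along a subsequence. By Montel's theorem we may assume that $\beta_n\to\beta$ locally uniformly along it. The limit is bounded on $\mathbb R$ and has $\beta'(0)>0$, so it is not affine. Hence there is a real $\omega\ne0$ with
$$c_\omega:=e^{-\omega^2/2}\,\frac{\beta(\mathrm i\omega)-\beta(0)-\mathrm i\omega\beta'(0)}{\mathrm i\omega}\ne0 .$$
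Let $c_*$ be the real or the imaginary part of $c_\omega$, chosen to be nonzero. Let $f$ be the corresponding part of $f_\omega(x)=e^{\mathrm i\omega x}-e^{-\omega^2/2}$.

With $\kappa=n^{1/2-a}$, define
$$Z_i=e_i+d_i,\qquad d_i=\kappa n^{-1/2}f(\bar e_i),\qquad\bar e_i=n^{-1/2}\sum_{l=1}^ne_{i-l}. \tag{5.7}$$
This series is stationary and centered, and $|d_i|\le2n^{-a}$. Its coupling errors are at most $4n^{-a}\le4m^{-a}$ for $m\le n$, and they vanish for $m>n$. By (5.3), its long-run standard deviation is $1+O(\kappa)$. It therefore belongs to the class.

Let $e'$ be the sequence with $e_i'=e_i$ for $i\le0$ and $e_i'=Z_i$ for $1\le i\le n$. Put
$$F(e)=n^{-1/2}\sum_{i=1}^nf(\bar e_i)e_i,\qquad\Lambda=\exp\Big(-\kappa F(e)-\frac12\sum_{i=1}^nd_i^2\Big).$$
Each $d_i$ depends only on earlier innovations. Hence $e'$ is a standard normal white noise under the measure $\Lambda\,d\mathbb P$.

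Since $|f|\le2$, we have $\mathbb Ee^{xF(e)}\le e^{2x^2}$ for real $x$, and $\sum d_i^2\le4\kappa^2$. Thus
$$\|\Lambda-1+\kappa F(e)\|_2=O(\kappa^2).$$
Also $|\bar e_i'-\bar e_i|\le2\kappa$ for $1\le i\le n$, and $f$ is Lipschitz. In
$$F(e')-F(e)=n^{-1/2}\sum_{i=1}^n\{f(\bar e_i')-f(\bar e_i)\}e_i+n^{-1/2}\sum_{i=1}^nf(\bar e_i')d_i,$$
the first sum is a martingale with $L^2$ norm $O(\kappa)$, and the second is bounded by $4\kappa$. Consequently,
$$\begin{aligned}\mathbb E\psi_n(e')-\beta_n(0)&=\mathbb E[\psi_n(e')(1-\Lambda)]\\&=\kappa\,\mathbb E[\psi_n(e')F(e')\Lambda]+O(\kappa^2)\\&=\kappa\,\mathbb E[\psi_n(e)F(e)]+O(\kappa^2).\end{aligned} \tag{5.8}$$

It remains to evaluate the last expectation. Let $F_\omega$ be $F$ with $f_\omega$ in place of $f$, and put $\mathcal X_i=\exp(\mathrm i\omega s_i+\omega^2i/(2n))$. Integrating out the innovations with nonpositive index gives
$$\mathbb E[F_\omega(e)\mid e_1,\dots,e_n]=e^{-\omega^2/2}\,n^{-1/2}\sum_{i=1}^n(\mathcal X_{i-1}-1)e_i .$$
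The differences $\mathcal X_i-\mathcal X_{i-1}-\mathrm i\omega n^{-1/2}\mathcal X_{i-1}e_i$ are martingale differences with $L^2$ norm $O(1/n)$. The last display therefore equals
$$e^{-\omega^2/2}\Big\{\frac{\mathcal X_n-1}{\mathrm i\omega}-s_n\Big\}$$
up to $O(n^{-1/2})$ in $L^2$. Since $\mathbb E[\psi_n\mathcal X_n]=\beta_n(\mathrm i\omega)$ and $\mathbb E[\psi_ns_n]=\beta_n'(0)$, we obtain $\mathbb E[\psi_n(e)F_\omega(e)]\to c_\omega$.

By (5.8), $\mathbb E\psi_n(Z)-\beta_n(0)=\kappa(c_*+o(1))$. This contradicts the choice of the subsequence.

*Moments.* Choose $c_0$ with $c_0\liminf\beta_n'(0)\ge3$, and put
$$\kappa=c_0^{-p}n^{1-p/2},\qquad d=\frac{c_0\kappa}{1-\kappa/n}.$$
Independently for each $i$, let $Z_i=c_0\sqrt n$ with probability $\kappa/n$, and $Z_i=e_i-d/\sqrt n$ otherwise. Then $\mathbb EZ_i=0$, $\mathbb E|Z_i|^p\le C_p$ and $\operatorname{Var}Z_i\to1$.

The probability that any of the $n$ observations is of the first kind is at most $\kappa$. Since $\beta_n''$ is uniformly bounded on $\mathbb R$,
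$$\mathbb E\psi_n(Z)\le\beta_n(-d)+\kappa\le\beta_n(0)-\kappa\{c_0\beta_n'(0)-1-o(1)\}\le\beta_n(0)-\kappa \tag{5.9}$$
for large $n$. This completes the proof of (a).

*Smoothness.* Put $\omega=\log n$, $\omega_n=\omega\sqrt n$ and $\kappa=\sqrt n\,\omega_n^{-s}$. The derivatives of $\omega_n^{-s}\cos(\omega_ny)$ of order less than $s$ are bounded by one. The remainder of its Taylor polynomial of degree $\lceil s\rceil-1$, at an increment $y$, is at most
$$C_s\,\omega_n^{-s}\min\big(|\omega_ny|^{\lceil s\rceil},\,|\omega_ny|^{\lceil s\rceil-1}\big)\le C_s|y|^s .$$
So Assumption 2.2 holds. Assumption 2.3 holds because $\partial_1\phi=1$.

The boundary consists of the points with $h_1=\kappa\cos(\omega h_2)$. Taylor's formula in $h_1$ gives
$$\begin{aligned}\operatorname{ERP}(\psi_n)&\ge\int\{\beta_n(\kappa\cos\omega h,h)-\alpha\}\cos(\omega h)\gamma(h)\,dh\\&=\int\{\beta_n(0,h)-\alpha\}\cos(\omega h)\gamma(h)\,dh+\frac\kappa2\int\partial_1\beta_n(0,h)(1+\cos2\omega h)\gamma(h)\,dh+O(\kappa^2).\end{aligned}$$
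By sufficiency of the sample mean, both $\beta_n(0,\cdot)-\alpha$ and $\partial_1\beta_n(0,\cdot)$ are convolutions of $\gamma$ with functions bounded by one. Moreover,
$$\Big|\int\gamma(y-h)\gamma(h)e^{\mathrm i\omega h}\,dh\Big|=e^{-\omega^2/4}(\gamma*\gamma)(y).$$
The two oscillating integrals are thus at most $e^{-\omega^2/4}=o(\kappa)$ in modulus. The remaining term is at least $c\kappa$ by the slope condition. This proves (b). ∎

### 5.4 Proof of Theorem 3.1

(a) We have
$$\|x\otimes x-x'\otimes x'\|\le(\|x\|+\|x'\|)\|x-x'\|.$$
By the Cauchy–Schwarz inequality, Assumption 2.1 therefore holds with $p/2$ in place of $p$ and a larger constant.

For self-adjoint $E$ with $\|E\|<1/(2K)$,
$$\Pi_j(C^X+E)=\frac1{2\pi\mathrm i}\oint(w-C^X-E)^{-1}\,dw,$$
where the contour is the circle of radius $1/(2K)$ around $\tau_j^X$. In the Neumann series, the term of degree $l\ge1$ is an $l$-linear map into the Hilbert–Schmidt operators with norm at most $(2K)^l$. The same holds for $C^Y$.

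At $(C^X,C^Y)$, the trace in the definition of $\phi$ is at least $(2K)^{-2}$. Hence $\phi$ is analytic, with uniform bounds, on a ball whose radius depends only on $K$. Assumption 2.2 thus holds for every $s$. Apply Theorem 2.1 with $s\ge2\rho^*+1$.

(b) In the model (3.2), a test for (3.1) is a randomized test based on $Z_1,\dots,Z_{n_1}$. On the span of $f_j$ and $f_{j+1}$, the operator $C^X$ has the matrix
$$\begin{pmatrix}4&2\,\mathbb EZ_0\\2\,\mathbb EZ_0&\mathbb EZ_0^2\end{pmatrix}.$$
If $\mathbb EZ_0=0$ and $\mathbb EZ_0^2\le2$, then $v_j^X=f_j$, $D^{(j)}=\Delta_j$, and the eigenvalue gaps are bounded below.

The contribution of $X_i$ to the linear term of $\phi$ is then a multiple of $Z_i$, with a factor bounded away from zero. The coupling errors of $X$ equal those of $Z$. The series (5.7), with $n_1$ in place of $n$, therefore yields a law satisfying Assumption 3.1. The argument of Section 5.3 gives the lower bound $cn^{1/2-a}$.

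For the moment term, choose $c_0$ as in Section 5.3 and put
$$\kappa=(4c_0)^{-p/2}n_1^{1-p/4},\qquad d=\frac{c_0\kappa}{1-\kappa/n_1}.$$
Use (3.2) with $Z_i=e_i-d/\sqrt{n_1}$. Independently for each $i$, with probability $\kappa/n_1$, replace $2f_j+Z_if_{j+1}$ by $(2c_0\sqrt{n_1})^{1/2}(f_j+f_{j+1})$.

Then $\|X_i\|_p$ is bounded, the off-diagonal entry of the matrix vanishes, and the diagonal entries tend to $4$ and $1$. The parameter $\sigma$ stays bounded away from zero. So Assumption 3.1 holds and $D^{(j)}=\Delta_j$. Inequality (5.9) applies unchanged and gives the lower bound $cn^{1-p/4}$. ∎
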